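\documentclass[pre,aps,onecolumn,notitlepage,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\mt}{m_{\rm typ}}
\newcommand{\mr}{m_{\rm rare}}

\begin{document}

\title{Moments of all orders in aged L\'evy walks with an arbitrary flight profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a generalized L\'evy walk the length of a stretch is a power of its duration. Bothe, Sagues and Sokolov studied the mean squared displacement (MSD) for power-law motion within a stretch, at short and at long aging times. They found that this motion decides whether the MSD exists but does not change its exponents. Here we solve the problem for absolute moments of every order $q>0$, in every dimension, and for any bounded profile of the motion within a stretch. We give a necessary and sufficient condition for the existence of a moment, and prove asymptotic formulas whose relative error vanishes uniformly in the aging time. They include the prefactors and all critical lines. The ordinary exponents are the same for all profiles, but the aged ones are not. The aged MSD grows no faster with the age than the rate of changepoints exactly when the profile has a certain fractional Sobolev regularity, and the Sobolev seminorm is then the prefactor. Walks obeying the same Richardson law can age to any MSD exponent between one and two.
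\end{abstract}

\maketitle

\section{Introduction}

A L\'evy walk is a sequence of randomly oriented stretches whose durations have a power-law tail with exponent $\gamma$ \cite{SWK,ZDK}. In the model of Ref.~\cite{SWK} a stretch of duration $\tau$ has length $\tau^\nu$, a coupling meant to produce Richardson's law $\av{\x^2}\propto t^3$. Albers and Radons \cite{AR18} showed that the MSD is infinite where this law was expected. They also introduced a variant in which the distance covered after a time $u$ in the stretch is $\tau^{\nu-\eta}u^\eta$.

Bothe, Sagues and Sokolov \cite{BSS} analyzed this variant in one dimension. They found that the MSD exists if and only if $\gamma>2(\nu-\eta)$, and that $\eta$ affects only prefactors, in ordinary as well as in aged walks. They considered aging times much shorter or much longer than the observation time, and left out the logarithmic corrections.

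Several extensions followed. Ref.~\cite{AR22} treats ensemble and time averages of the squared displacement in $d$ dimensions, mainly for $\eta=1$. Ref.~\cite{BB} decomposes the MSD exponent into Joseph, Noah and Moses contributions for general $\eta$. The work closest to ours is that of Vezzani, Barkai and Burioni \cite{VBB}. They obtained the bulk, the tails and the exponents of all moments of the \emph{ordinary} one-dimensional walk with power-law motion. Their big jump argument is heuristic, and they list a rigorous derivation and higher dimensions as open questions. Moment spectra of special cases were found earlier \cite{Reb,Dentz}. Aged distributions are known for uncoupled walks \cite{SBM} and for the ballistic walk \cite{MZ}.

What happens to the other moments under aging? What happens between the two aging limits? And is the insensitivity to the motion within a stretch a property of L\'evy walks, or only of power laws? The present work answers these questions, with proofs. The division of a moment into a typical and a rare-event part is the idea used in Refs.~\cite{Reb,VBB}, and the division of an aged trajectory at its first changepoint is standard \cite{SBM,BSS}. What is new is the control of all moments uniformly in the aging time, for general profiles, and the resulting link between aging and the regularity of the profile.

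Section~\ref{model} defines the model. Section~\ref{general} fixes the notation and settles the existence of moments. The ordinary walk is treated in Sec.~\ref{ordinary} and the aged walk in Secs.~\ref{aged}--\ref{long}. Section~\ref{concl} concludes. Two Appendices contain auxiliary estimates.

\section{The model}\label{model}

The durations $\tau_1,\tau_2,\dots$ are independent. With microscopic time and length set to one, their density and survival probability are
\begin{equation}
\psi(\tau)=\gamma(1+\tau)^{-\gamma-1},\qquad \Psi(\tau)=(1+\tau)^{-\gamma}.
\end{equation}
The changepoints are $T_0=0$ and $T_i=\tau_1+\dots+\tau_i$. The directions $\e_i$ are uniform on the unit sphere of $\mathbb R^d$, and independent of each other and of the durations. The position is
\begin{equation}
\x(t)=\sum_{i\ge1}\e_i d_i(t),\qquad d_i(t)=\tau_i^\nu\, g\!\left(\frac{t-T_{i-1}}{\tau_i}\right).
\end{equation}
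Here $\gamma,\nu>0$, and the \emph{profile} $g$ is any bounded measurable function with $g(v)=0$ for $v\le0$ and $g(v)=1$ for $v\ge1$. The model of Ref.~\cite{BSS} has $g(v)=v^\eta$ on $[0,1]$. The jump-first and wait-first walks are also included.

For an aging time $a\ge0$ and an order $q>0$ we study
\begin{equation}
M_q(a,t)=\av{|\x(a+t)-\x(a)|^q},\qquad m(t)=M_q(0,t).
\end{equation}
We write $\alpha=\gamma/\nu$ and $\beta=q\nu-\gamma$. Two functionals of the profile will be needed:
\begin{equation}
G_q=\int_0^1\frac{|g(v)|^q}{v^{\beta+1}}\,dv,\qquad
\Omega_q(h)=\gamma\int_0^1\frac{|g(v+hv)-g(v)|^q}{v^{\beta+1}}\,dv .
\end{equation}
The first measures how abruptly a stretch starts. The second is a weighted $L^q$ modulus of continuity. The region $\gamma<1$, $\alpha<2$, where single stretches stay visible on the typical scale of the walk, is called \emph{sector S}. It contains the Richardson point $\nu=3/2$, $\gamma<1$.

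As we show below, $G_q$ decides whether a moment exists (Result~1) and $\Omega_q$ decides how it ages. The main statement is Result~3, which holds for all aging times at once.

\section{General considerations and notation}\label{general}

All limits refer to $t\to\infty$ unless stated otherwise. The symbol $\sim$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants. Constants $c,C$ never depend on $a$ or $t$. We write $\av{X;E}$ for the average of $X$ restricted to the event $E$, and $\mathrm B$ for the Beta function.

Two elementary inequalities are used throughout. For every $\delta>0$,
\begin{equation}\label{delta}
\big||\x+\y|^q-|\x|^q\big|\le\delta|\x|^q+C_\delta|\y|^q .
\end{equation}
If $(\x,\y)$ and $(\x,-\y)$ have the same law, then writing $2\x$ and $2\y$ as $(\x+\y)\pm(\x-\y)$ gives
\begin{equation}\label{sym}
\av{|\x+\y|^q}\asymp\av{|\x|^q}+\av{|\y|^q}.
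\end{equation}

Let $n(t)$ be the number of stretches begun in $[0,t]$, and let $U=U(t)=\av{n(t)}$. The mean density of changepoints is the measure $K(dx)=\delta_0(dx)+k(x)\,dx$. Since the hazard rate $\psi/\Psi$ decreases, $k$ is bounded and nonincreasing \cite{Brown}. The Tauberian and monotone density theorems \cite{BGT} then give
\begin{equation}\label{k}
k(t)\sim k_0(t)=\begin{cases}
\kappa(1+t)^{\gamma-1},&\gamma<1,\\ 1/\ln(e+t),&\gamma=1,\\ \gamma-1,&\gamma>1,\end{cases}
\qquad U\sim\frac{t\,k(t)}{\min(\gamma,1)},
\end{equation}
where $\kappa=\sin(\pi\gamma)/\pi$. With $\mu(t)=\int_0^t\Psi(u)\,du$ one has $k\mu\asymp1$, and $k\mu\to1$ for $\gamma\ge1$.

The ratio $n/U$ converges in law to a variable $\xi$ \cite{Feller}. For $\gamma\ge1$, $\xi=1$. For $\gamma<1$ it is a Mittag-Leffler variable, with $\av{\xi^p}=\Gamma(1+p)\Gamma(1+\gamma)^p/\Gamma(1+p\gamma)$. Also $\av{n^p}\le C_pU^p$, because $\Pr(n>i)\le e\av{e^{-\tau/t}}^i$ and $1-\av{e^{-\tau/t}}\asymp1/U$.

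A stretch that is still unfinished after a time $u>0$ contributes
\begin{equation}
r(u)=\int_u^\infty\psi(\tau)\tau^{q\nu}|g(u/\tau)|^q d\tau
=\gamma u^{q\nu+1}\int_0^1\frac{|g(v)|^q\,dv}{v^{\beta+1}(u+v)^{\gamma+1}} .
\end{equation}
If $G_q=\infty$, then $r\equiv\infty$. Stretches begun after $a$ and unfinished at $a+t$ contribute $\int_0^tk(a+t-u)r(u)\,du$, so Eq.~(\ref{sym}) gives $M_q=\infty$. If $G_q<\infty$, then $r(u)\le\gamma G_qu^\beta$, and $r$ is bounded when $\beta<0$. Hence
\begin{equation}\label{r}
r(u)\le C(1+u)^\beta,\qquad u^{-\beta}r(u)\to\gamma G_q\quad(u\to\infty).
\end{equation}
The completed stretches contribute at most $n(t)t^\nu$ to $|\x(t)|$. Thus $m$ is finite and locally bounded, and $M_q$ is finite as well.

\medskip\noindent\textbf{Result 1.} \emph{For any $a\ge0$ and $t>0$, $M_q(a,t)$ is finite if and only if $G_q<\infty$.}
\medskip

For $g=v^\eta$ the condition reads $q(\nu-\eta)<\gamma$, and then $G_q=1/[\gamma-q(\nu-\eta)]$. From now on $G_q<\infty$.

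\section{Ordinary walk}\label{ordinary}

Sections~\ref{typ}--\ref{longstr} concern parameters outside sector S.

\subsection{Typical displacements}\label{typ}

Define the length $b=b(t)$ by
\begin{equation}
b^2=\av{\tau^{2\nu}}U\ \ (\alpha>2),\qquad b^2=U\ln U\ \ (\alpha=2),\qquad b^\alpha=U\ \ (\alpha<2).
\end{equation}
For $\alpha\ge2$ let $\mathbf Z$ be the isotropic Gaussian vector with $\av{\mathbf Z^2}=1$. For $\alpha<2$ let it be the stable vector with characteristic function $\exp(-\sigma|\mathbf p|^\alpha)$, where $\sigma=\Gamma(\frac d2)\Gamma(1-\frac\alpha2)/[2^\alpha\Gamma(\frac{d+\alpha}2)]$. Its moments are
\begin{equation}
\av{|\mathbf Z|^q}=\frac{\Gamma(\frac{d+q}2)}{\Gamma(\frac d2)}\times
\begin{cases}(2/d)^{q/2},&\alpha\ge2,\\[2pt]
2^q\sigma^{q/\alpha}\,\Gamma(1-\frac q\alpha)/\Gamma(1-\frac q2),&q<\alpha<2.\end{cases}
\end{equation}
We claim that
\begin{equation}\label{clt}
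\x(t)/b\to\sqrt\xi\,\mathbf Z\quad\text{in law, with $\xi$ and $\mathbf Z$ independent.}
\end{equation}
Set
\begin{equation}\label{Lstar}
L_*=U^{1/\gamma}/\ln t\quad(\gamma\ge1),\qquad L_*=t\ln\ln t\quad(\gamma<1),
\end{equation}
so that $L_*^\nu=o(b)$. The stretch in progress at time $t$ lasts longer than $L_*$ with vanishing probability. For $\gamma<1$ this probability is at most $U\Psi(L_*)$. For $\gamma\ge1$ use Eqs.~(\ref{pasym}) and (\ref{rarefirst}) of Appendix~\ref{appA} with $a=t$. This stretch can therefore be dropped in Eq.~(\ref{clt}).

For $\gamma\ge1$ we have $n/U\to1$. The claim then follows from the classical limit theorem for sums of the vectors $\e_i\tau_i^\nu$ \cite{Feller} and Anscombe's theorem on randomly indexed sums \cite{Gut}. For $\gamma<1$, and hence $\alpha\ge2$, we condition on the durations. Each completed stretch has length at most $t^\nu=o(b)$. The law of large numbers, with norming $N\ln N$ at $\alpha=2$, gives $b^{-2}\sum_{i<n}\tau_i^{2\nu}-n/U\to0$ in probability. Lindeberg's theorem yields Eq.~(\ref{clt}).

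We now define the typical and the rare contribution to the moment. Let
\begin{equation}
\mt=\av{\xi^{q/2}}\av{|\mathbf Z|^q}b^q\quad\text{if $\alpha\ge2$ or $q<\alpha$},
\end{equation}
and $\mt=0$ otherwise. Let $\mr=0$ if $\gamma<1$ or $q<\alpha$. For $\gamma\ge1$ and $q\ge\alpha$ put $\lambda=\ln(t^\gamma/U)$, which tends to infinity, and
\begin{equation}\label{rare}
\mr=\begin{cases}U\lambda,&q=\alpha,\\ D_q\,U t^\beta,&q>\alpha,\end{cases}
\qquad D_q=\frac{\gamma}{\beta+1}\Big(\frac1\beta+G_q\Big).
\end{equation}

\subsection{Contribution of short stretches}\label{shortstr}

Fix $t$ and split $\x=\x^<+\x^>$ according to whether $\tau_i\le L$ or $\tau_i>L$. The threshold is given by $L^\nu=\ell b$. We take $\ell=\ln\lambda$ if $\alpha<2$ and $q\ge\alpha$, and $\ell=1$ otherwise.

The terms of $\x^<(s)$ are martingale differences in the index $i$. For $p\ge2$ the Burkholder--Rosenthal inequality \cite{Burk} bounds the $p$th moment of their sum by a constant times the $p/2$th moment of the summed conditional variances plus the summed $p$th moments. Put $V_L=\av{\tau^{2\nu};\tau\le L}$. This is $O(1)$, $O(\ln L)$ or $O(L^{2\nu-\gamma})$ for $\alpha>2$, $\alpha=2$ or $\alpha<2$, respectively. For $s\le t$ we get
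\begin{equation}\label{ros}
\av{|\x^<(s)|^p}\le C_p\big[(UV_L)^{p/2}+UV_LL^{(p-2)\nu}\big]\le C_p'(\ell b)^p .
\end{equation}

This already settles the case $q<\alpha<2$. Choose $q'\in(q,\alpha)$. Jensen's inequality at fixed durations gives
\[
\av{|\x^>(t)|^{q'}}\le\sum_i\av{|d_i(t)|^{q'};\tau_i>L}\le CUL^{q'\nu-\gamma}=Cb^{q'} .
\]
Hence $|\x/b|^q$ is uniformly integrable, and $m\sim\mt$ by Eq.~(\ref{clt}).

\subsection{Contribution of long stretches}\label{longstr}

In the remaining cases the probability that a long stretch begins in $[0,t]$ is at most $P_L=U\Psi(L)\le U(\ell b)^{-\alpha}$, which tends to zero. Define
\begin{equation}
J(s)=\sum_i\av{|d_i(s)|^q;\tau_i>L}=\int_{[0,s]}K(dx)\,j_L(s-x),\qquad
j_L(u)=\int_L^\infty\psi(\tau)\tau^{q\nu}|g(u/\tau)|^qd\tau .
\end{equation}
Let $J_*$ and $Q$ be the suprema over $s\le t$ of $J(s)$ and $\av{|\x^>(s)|^q}$. Both are finite.

Let $i$ label the first long stretch. Then $\x^>(s)$ is the sum of $\e_id_i(s)$ and an independent copy of $\x^>$ evaluated at $(s-T_i)_+$. The latter vanishes except on an event of probability at most $P_L$ that does not depend on the copy. Therefore $0\le J(s)-\av{|d_i(s)|^q}\le P_LJ_*$, and Eq.~(\ref{delta}) gives
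\[
\big|\av{|\x^>(s)|^q}-J(s)\big|\le(\delta+P_L)J_*+C_\delta P_LQ .
\]
It follows first that $Q=O(J_*)$, and then that
\begin{equation}\label{bigjump}
\av{|\x^>(t)|^q}=J(t)+o(J_*).
\end{equation}

We next check, case by case, that
\begin{equation}\label{J}
J(t)=\mr+o(\mt+\mr),\qquad J_*=O(\mt+\mr).
\end{equation}

\emph{1. $\gamma<1$.} Here $L>t$, so only unfinished stretches count. Equations~(\ref{k}) and (\ref{r}) give $J_*\le Ct^{q\nu}=o(b^q)$.

\emph{2. $\gamma\ge1$ and $q<\alpha$.} Here $\alpha\ge2$, and $J_*\le CUL^\beta=CUb^{q-\alpha}=o(b^q)$.

\emph{3. $\gamma\ge1$ and $q>\alpha$.} Without the threshold,
\begin{equation}\label{j0}
j_0(u)=\int_0^u\psi(\tau)\tau^{q\nu}d\tau+r(u)\sim\gamma(\beta^{-1}+G_q)u^\beta .
\end{equation}
The measure $K/U$, rescaled to $[0,1]$, tends to the uniform one. So the sum without threshold is asymptotic to $\mr$ at $s=t$, and is $O(\mr)$ for $s\le t$. The threshold removes at most $CUL^\beta=CU(\ell b)^{q-\alpha}$. This is $o(b^q)$ for $\alpha\ge2$. It is $o(\mr)$ for $\alpha<2$, where $\mr/b^q=D_qe^{\lambda(q/\alpha-1)}$.

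\emph{4. $\gamma\ge1$ and $q=\alpha$.} Now $j_L(u)=\gamma\ln_+(u/L)+O(1)$. Hence $J(t)$ and $J_*$ both equal $[1+o(1)]\gamma U\ln_+(t/L)+O(U)$. Replacing $\gamma\ln_+(t/L)$ by $\lambda$ costs at most $U\ln(\ell^\alpha b^\alpha/U)$. This error, and also $U$ itself, is $o(b^q)$ for $\alpha\ge2$ and $o(\mr)$ for $\alpha<2$.

It remains to add the two parts. Let $E$ be the event that a long stretch begins in $[0,t]$; outside $E$ we have $\x=\x^<$. For $\alpha\ge2$, Eqs.~(\ref{clt}) and (\ref{ros}) give $\av{|\x^<|^q}\sim\mt$ and $\av{|\x^<|^q;E}=o(b^q)$. For $\alpha<2$ and $q\ge\alpha$, Eq.~(\ref{ros}) gives $\av{|\x^<|^q}=o(\mr)$. Applying Eq.~(\ref{delta}) on $E$, and using Eqs.~(\ref{bigjump}) and (\ref{J}), we obtain $m\sim\mt+\mr$.

\subsection{Sector S}\label{sectorS}

Consider the driftless L\'evy process in time and space with jumps $(\tau,\e\tau^\nu)$ occurring at rate $\gamma\tau^{-\gamma-1}d\tau$. Let $(\Theta,\mathbf S)$ be its value just before its time component exceeds one. The rescaled sums of $(\tau_i,\e_i\tau_i^\nu)$ converge to this process, and $(T_{n-1}/t,\ \x(T_{n-1})/t^\nu)$ converges in law to $(\Theta,\mathbf S)$ \cite{BMS,SH}.

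Given the past and the elapsed time $y=t-T_{n-1}$, the ratio $v=y/\tau_n$ has density $\gamma y(1+y)^\gamma v^{\gamma-1}(y+v)^{-\gamma-1}$ on $(0,1)$. As $y\to\infty$ it converges in total variation to $\gamma v^{\gamma-1}$, so no continuity of $g$ is needed to conclude that
\begin{equation}\label{Y}
\x(t)/t^\nu\to\mathbf Y=\mathbf S+\e\,(1-\Theta)^\nu V^{-\nu}g(V)\quad\text{in law}.
\end{equation}
Here $V$ has density $\gamma v^{\gamma-1}$, and $V$, $\e$ and $(\Theta,\mathbf S)$ are independent.

The $q$th moment converges too. With $L=t$, the first inequality in Eq.~(\ref{ros}) bounds all moments of $\x^</t^\nu$. The remainder is at most the unfinished stretch, whose rescaled length is at most $v^{-\nu}|g(v)|$. For $y\ge1$ the density of $v$ is at most $2^\gamma\gamma v^{\gamma-1}$, so $G_q<\infty$ gives uniform integrability. The event $y<1$ contributes $O(t^{-q\nu})$.

For $q=2$ cross terms vanish and $m(t)=\int K(dx)\,j_0(t-x)$ exactly. Equation~(\ref{j0}) then gives
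\begin{equation}\label{Y2}
\av{\mathbf Y^2}=\kappa\gamma(\beta^{-1}+G_2)\,\mathrm B(\gamma,\beta+1).
\end{equation}

\subsection{Moments}

\noindent\textbf{Result 2.} \emph{In sector S, $m(t)\sim\av{|\mathbf Y|^q}t^{q\nu}$. For all other parameters, including $\gamma=1$, $\alpha=2$ and $q=\alpha$,}
\begin{equation}
m(t)\sim\mt(t)+\mr(t).
\end{equation}

For $g=v^\eta$ and $d=1$ this proves the exponents predicted in Ref.~\cite{VBB}. At $\alpha=q=2$ and $\gamma>1$ both terms matter, and the MSD is $\gamma$ times the variance of the Gaussian bulk. For $\gamma=2$ this is the doubling effect known from billiards \cite{BCD}.

In every case $m$ is regularly varying with an index $\rho>0$. For $\gamma<1$ the index is $\rho=q\max(\nu,\gamma/2)$. The uniform convergence theorem \cite{BGT} gives
\begin{equation}\label{uct}
\sup_{0\le x\le2}\big|m(xt)/m(t)-x^\rho\big|\to0 .
\end{equation}

\section{Aged walk: General expressions}\label{aged}

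Let the stretch in progress at time $a$ have elapsed time $y=a-x$ and duration $\tau>y$. The joint law is $K(dx)\psi(\tau)d\tau$. This stretch ends a time $t_1=\tau-y$ after the observation begins. The observed displacement is
\begin{equation}\label{decomp}
\e F+\x'\big((t-t_1)_+\big),\qquad F=\tau^\nu\Big[g\Big(\frac{y+t}\tau\Big)-g\Big(\frac y\tau\Big)\Big],
\end{equation}
where $\x'$ is an independent ordinary walk. The first term has the moment
\begin{equation}
f(a,t)=\av{|F|^q}=\int_{[0,a]}K(dx)\,\varphi(a-x,t),\qquad
\varphi(y,t)=\int_y^\infty\psi(\tau)|F|^qd\tau .
\end{equation}
The substitution $v=y/\tau$ shows that
\begin{equation}\label{phi}
\Big(\frac y{1+y}\Big)^{\gamma+1}y^\beta\Omega_q(t/y)\le\varphi(y,t)\le y^\beta\Omega_q(t/y).
\end{equation}
We therefore introduce
\begin{equation}\label{A}
A_q(a,t)=\int_1^{\max(a,1)}k_0(a-y)\,y^\beta\,\Omega_q(t/y)\,dy ,
\end{equation}
which satisfies $A_q\le Cf$. Although $g$ may be very irregular, $\varphi$ has no narrow peaks in $y$. Appendix~\ref{appB} shows that
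\begin{equation}\label{nopeak}
\varphi(y,t)\le\frac{C_\delta}{y}\int_{c_\delta y}^y\varphi(y',t)\,dy'\qquad\text{for }y\ge\delta t .
\end{equation}

Let $p(a,t)=\Pr(t_1\le t)$. By Eq.~(\ref{uct}), the moment of the second term in Eq.~(\ref{decomp}) is
\[
\av{m((t-t_1)_+)}=m(t)\Big[\rho\int_0^1(1-x)^{\rho-1}p(a,xt)\,dx+o(p)\Big].
\]
We insert the asymptotics of $p$ from Appendix~\ref{appA} and put $z=a/t$. Uniformly in $a$,
\begin{equation}\label{H}
\av{m((t-t_1)_+)}\sim H(a,t)\,m(t),\qquad
H=\begin{cases}
\displaystyle\kappa\int_0^1\frac{(1-x)^\rho\,(z/x)^\gamma}{z+x}\,dx,&\gamma<1,\\[8pt]
\ln t/\ln(a+t),&\gamma=1,\\ 1,&\gamma>1.\end{cases}
\end{equation}
For $\gamma<1$, $H$ takes its limiting value one at $z=0$. Moreover $H\asymp p\asymp k(a+t)\mu(t)$. Equation~(\ref{sym}) now gives, for all parameters,
\begin{equation}\label{order}
M_q(a,t)\asymp f(a,t)+k(a+t)\mu(t)m(t).
\end{equation}

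\section{Short aging times}\label{short}

Apply Eq.~(\ref{delta}) to $\x(a+t)-\x(a)$ and use Eq.~(\ref{uct}). This gives
\begin{equation}\label{weak}
\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \sup_{a\le\delta t}\ \big|M_q(a,t)/m(t)-1\big|=0 .
\end{equation}
Short aging thus leaves every moment unchanged at leading order, prefactor included.

\section{Arbitrary aging times}\label{arbitrary}

\subsection{Separation of the first stretch}

Outside sector S the two terms of Eq.~(\ref{decomp}) are rarely large together. Their moments then add, as we now show. Write $\x'$ for the second term, and distinguish three events using $L_*$ from Eq.~(\ref{Lstar}).

If $t_1>t$, then $\x'=0$ and additivity is exact.

If $t_1\le t$ and $\tau\le L_*$, then $|F|^q\le CL_*^{q\nu}=o(m)$, because $m\ge cb^q$. This event therefore contributes $o(pm)$ to $\av{|F|^q}$.

The event $t_1\le t$, $\tau>L_*$ has probability $o(p)$ by Eq.~(\ref{rarefirst}). By independence and Eq.~(\ref{uct}), it contributes $o(pm)$ to $\av{|\x'|^q}$.

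On each of the last two events we apply Eq.~(\ref{delta}), with the small term in the role of $\y$. This gives
\[
\big|M_q-f-\av{|\x'|^q}\big|\le\delta\big(f+\av{|\x'|^q}\big)+C_\delta\,o(pm).
\]
Together with Eq.~(\ref{H}), we have uniformly in $a$
\begin{equation}\label{sep}
M_q\sim f+Hm .
\end{equation}
For $q=2$ the cross term vanishes identically, so Eq.~(\ref{sep}) holds in sector S as well.

\subsection{Calculation of $f$}\label{calcf}

We show that $f$ may be replaced by $A_q$ in Eq.~(\ref{sep}). For $a\le\delta t$ with small $\delta$, the factor $H$ is close to one. Equations~(\ref{weak}) and (\ref{sep}) then show that $f$, and hence $A_q$, is an arbitrarily small fraction of $m$.

For $a\ge\delta t$, fix a large $y_0$ and divide the range of $y$ into three parts.

For $y_0\le y\le a-y_0$, Eqs.~(\ref{k}) and (\ref{phi}) show that the integrands of $f$ and $A_q$ agree, up to a relative error that vanishes as $y_0\to\infty$.

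For $y<y_0$ we have $\varphi\le C[j_0(y+t)+r(y)]=O(t^\beta+\ln t)$, which is $o(m)$ by Result~2. This part contributes $o(k(a)m)=o(Hm)$.

For $y>a-y_0$, which includes the atom of $K$, Eq.~(\ref{nopeak}) gives
\begin{equation}\label{endpiece}
\varphi(y,t)\le\frac Ca\int_0^a\varphi(y',t)\,dy'\le\frac{Cf}{a\,k(a)} .
\end{equation}
Since $ak(a)\to\infty$, this part contributes $o(f)$.

The last two bounds also apply to $A_q$. Thus $f-A_q=o(f+Hm)$. For $a\ge\delta t$ this argument works for all $q$ in sector S too.

\subsection{Sector S}

Here the two terms of Eq.~(\ref{decomp}) live on the same scale. We write
\[
M_q=\int_{[0,a]}K(dx)\,\Lambda(a-x,t),\qquad
\Lambda(y,t)=\int_y^\infty\psi(\tau)\av{|\e F+\x'((y+t-\tau)_+)|^q}d\tau .
\]
The corresponding scaling functions are
\begin{align}
\Lambda_\infty(y)&=\gamma\int_y^\infty\frac{d\tau}{\tau^{\gamma+1}}
\av{\Big|\e\tau^\nu\Big[g\Big(\frac{y+1}\tau\Big)-g\Big(\frac y\tau\Big)\Big]+(y+1-\tau)_+^\nu\mathbf Y\Big|^q},\\
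\Phi_q(z)&=\kappa\int_0^z(z-y)^{\gamma-1}\Lambda_\infty(y)\,dy,\qquad \Phi_q(0)=\av{|\mathbf Y|^q},\label{Phi}
\end{align}
with $\e$ independent of $\mathbf Y$. By Eq.~(\ref{sym}),
\begin{equation}\label{Lorder}
\Lambda_\infty(y)\asymp y^\beta\Omega_q(1/y)+\int_y^{y+1}\tau^{-\gamma-1}d\tau .
\end{equation}
Bounding the two values of $g$ separately shows that $y^\beta\Omega_q(1/y)=O(y^\beta+|\ln y|)$ as $y\to0$. Since $\beta>-1$ here, $\Lambda_\infty$ is integrable at zero.

Section~\ref{sectorS} gives convergence in law together with the $q$th moment. So $\x(t)/t^\nu$ can be coupled to $\mathbf Y$ with an error whose $q$th moment tends to zero. By Eqs.~(\ref{delta}) and (\ref{uct}), uniformly in $s\in[0,1]$ and in the vector $\mathbf u$,
\[
\av{|\mathbf u+\x(st)/t^\nu|^q}=\av{|\mathbf u+s^\nu\mathbf Y|^q}+o(1)\,(1+|\mathbf u|^q).
\]
The error arises only for $\tau<y+t$. In view of Eq.~(\ref{Lorder}), $\Lambda(y,t)\sim t^\beta\Lambda_\infty(y/t)$ uniformly in $y\ge\delta' t$, for any $\delta'>0$.

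Now let $a\ge\delta t$ and $\delta'<\delta/2$. Equation~(\ref{order}) gives $M_q\ge c_\delta[f+k(a)t^{\beta+1}]$. On $\delta't\le y\le a-y_0$ the integrands of $M_q$ and $t^{q\nu}\Phi_q(a/t)$ agree, up to a relative error that is small for large $y_0$ and $t$. In either integral, the range $y<\delta't$ contributes at most
\[
Ck(a)t^{\beta+1}\int_0^{\delta'}\big[x^\beta\Omega_q(1/x)+x^{-\gamma}\big]dx ,
\]
which is a small fraction of $M_q$ for small $\delta'$. By Eq.~(\ref{endpiece}), the range $y>a-y_0$ contributes at most $C_{y_0}[f/(ak(a))+t^{q\nu+1}a^{-\gamma-1}]=o(M_q)$.

Hence $M_q\sim t^{q\nu}\Phi_q(a/t)$ uniformly in $a\ge\delta t$. Equation~(\ref{weak}) then shows that $\Phi_q$ is continuous at zero, and extends the formula to all $a$.

\subsection{Moments}

\noindent\textbf{Result 3.} \emph{Let $G_q<\infty$. Outside sector S, and for $q=2$ also inside it,}
\begin{equation}\label{main}
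\boxed{\ \lim_{t\to\infty}\ \sup_{a\ge0}\left|\frac{M_q(a,t)}{A_q(a,t)+H(a,t)\,m(t)}-1\right|=0 ,\ }
\end{equation}
\emph{with $A_q$, $H$ and $m$ given by Eqs.~(\ref{A}), (\ref{H}) and Result~2. In sector S the same limit holds for every $q$ with the denominator $t^{q\nu}\Phi_q(a/t)$ of Eq.~(\ref{Phi}).}
\medskip

With Eq.~(\ref{Y2}), the aged MSD is thus reduced to quadratures everywhere in the $(\gamma,\nu)$ plane.

\section{Long aging times}\label{long}

\subsection{General profile}

Let $a\ge2t$. The range $y\le t$ contributes at most $Ck(a)\int_0^t\varphi\,dy$ to $f$. This is $O(k(a)\mu m)$, because
\[
k(t)\int_0^t\varphi\,dy\le f(t,t)\le CM_q(t,t)\le C'm(t).
\]
On $t\le y\le a/2$ we have $k(a-y)\asymp k(a)$. On $y\ge a/2$ we have $k(a-y)\ge k(a)$, and Eq.~(\ref{nopeak}) bounds the contribution from above by $Ck(a)\int_{ca}^a\varphi\,dy$. Equations~(\ref{phi}) and (\ref{order}) now give
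\begin{equation}\label{twosided}
M_q(a,t)\asymp k(a)\Big[\mu(t)m(t)+\int_t^ay^\beta\,\Omega_q(t/y)\,dy\Big].
\end{equation}

We say that the moment \emph{saturates} if $M_q(a,t)/k(a)$ stays bounded as $a\to\infty$ at fixed large $t$. For $\beta<-1$ it always does, since $\Omega_q$ is then bounded. For $\beta>-1$, Eq.~(\ref{twosided}) shows that it saturates exactly when
\begin{equation}\label{I}
I_q=\int_0^\infty y^\beta\Omega_q(1/y)\,dy
=\gamma\int_0^1dv\int_0^\infty dh\,\frac{|g(v+h)-g(v)|^q}{h^{\beta+2}}
\end{equation}
is finite. The second form follows from the substitution $\tau=1/h$, $y=v/h$.

Let now $t\to\infty$ and $a/t\to\infty$. If $I_q<\infty$, then
\[
A_q=k(a)t^{\beta+1}[I_q+o(1)].
\]
Indeed, $k_0(a-y)/k(a)$ is close to one on $y\le\epsilon a$, and the rest is bounded through Eq.~(\ref{nopeak}) by a tail of the integral $I_q$. Further, $H\sim k(a)\mu(t)$ for $\gamma\ge1$, and $H\sim k(a)t^{1-\gamma}\mathrm B(1-\gamma,1+\rho)$ for $\gamma<1$.

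For $q=2$ and $2\nu>\gamma$, Eqs.~(\ref{rare}) and (\ref{Y2}) give $Hm\sim D_2k(a)t^{\beta+1}$ in both cases. The constant $D_2$ equals the last integral in Eq.~(\ref{I}) taken over $v<0$ instead of $0<v<1$. The sum $I_2+D_2$ is therefore an integral over the whole line.

Finally, suppose that $\Omega_q(h)\sim\omega h^\zeta$ as $h\to0$, with $\omega>0$ and $0<\zeta\le\beta+1$. In Eq.~(\ref{A}) the range where $y/t$ is bounded contributes $O(k(a)t^{\beta+1})$. On the remaining range the integrand is a product of $k_0$ and a power, which gives Eq.~(\ref{unsat}) below. In sector S this dominates $Hm\asymp k(a)t^{\beta+1}$. There Eq.~(\ref{delta}) and Sec.~\ref{calcf} give $M_q\sim f\sim A_q$. We have shown the following.

\medskip\noindent\textbf{Result 4.} \emph{Equation~(\ref{twosided}) holds for every profile with $G_q<\infty$. For $\beta>-1$ the moment saturates if and only if $I_q<\infty$. In the limit $t\to\infty$, $a/t\to\infty$:}

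\emph{(i) Let $2\nu>\gamma$ and $s=\nu+(1-\gamma)/2$. The MSD exists and saturates if and only if the Sobolev seminorm below is finite, and then}
\begin{equation}\label{sob}
M_2(a,t)\sim\frac\gamma2\,k(a)\,t^{2s}\iint_{\mathbb R^2}\frac{|g(u)-g(v)|^2}{|u-v|^{1+2s}}\,du\,dv .
\end{equation}

\emph{(ii) If $\Omega_q(h)\sim\omega h^\zeta$ with $0<\zeta\le\beta+1$, then $M_q\sim A_q+Hm$ for all parameters, with}
\begin{equation}\label{unsat}
A_q\sim\omega\,k(a)\,t^\zeta\times
\begin{cases}\mathrm B\big(\min(\gamma,1),\beta+1-\zeta\big)\,a^{\beta+1-\zeta},&\zeta<\beta+1,\\ \ln(a/t),&\zeta=\beta+1.\end{cases}
\end{equation}

\subsection{Power-law profile}

For $g=v^\eta$ the integrand of $\Omega_q$ is $[(1+h)^\eta-1]^qv^{q\eta-\beta-1}$, except on an interval of length $O(h)$ that contributes $O(h^{q+1})$. Hence
\begin{equation}
\zeta=q,\qquad\omega=\gamma\eta^qG_q .
\end{equation}
The parameter $\eta$ therefore affects only the existence and the prefactors of \emph{all} aged moments. Off the lines $\gamma=1$, $\alpha=2$, $q=\alpha$ and $q=\beta+1$, Eq.~(\ref{twosided}) becomes
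\begin{equation}\label{spectrum}
M_q\asymp k(a)\big[t^{\chi(q)}+t^qa^{\beta+1-q}\big],
\end{equation}
with $k(a)$ and $\chi$ as in Table~\ref{tab}. At $q=2$ this reproduces the long-aging exponents of Ref.~\cite{BSS}.

\begin{table}[h]
\begin{tabular}{||l|l|l||}
\hline\hline
Parameters & Order of $k(a)$ & $\chi(q)$\\ \hline
$\gamma<1$, $2\nu<\gamma$ & $a^{\gamma-1}$ & $1-\gamma+q\gamma/2$\\
$\gamma<1$, $2\nu>\gamma$ & $a^{\gamma-1}$ & $1-\gamma+q\nu$\\
$\gamma>1$, $2\nu<\gamma$ & $1$ & $\max(q/2,\ q\nu+1-\gamma)$\\
$\gamma>1$, $2\nu>\gamma$ & $1$ & $\max(q\nu/\gamma,\ q\nu+1-\gamma)$\\
\hline\hline
\end{tabular}
\caption{Ingredients of the aged moment spectrum, Eq.~(\ref{spectrum}).\label{tab}}
\end{table}

Equation~(\ref{spectrum}) contains a regime that the MSD cannot detect. For $2\nu<\gamma<1$ and $q<(1-\gamma)/(1-\nu)$, the two terms balance at
\begin{equation}
a\asymp t^{1+\epsilon_q},\qquad \epsilon_q=\frac{q(\gamma/2-\nu)}{1-\gamma-q(1-\nu)}>0 .
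\end{equation}
At larger ages these low moments are ballistic, $M_q\asymp t^qa^{q(\nu-1)}$, although the MSD remains linear in $t$.

The MSD prefactors are now explicit. On the line $2\nu=\gamma+1$, Eq.~(\ref{unsat}) gives $M_2\sim\gamma\eta^2G_2k(a)t^2\ln(a/t)$. For $\gamma<2\nu<\gamma+1$ we have $M_2\sim(D_2+I_2)k(a)t^{\beta+1}$, where
\begin{equation}
I_2=\gamma\Big[G_2\,\mathcal E(-\beta-1)+\frac{\mathcal E(-\beta)}{\beta+1}\Big],\qquad
\mathcal E(p)=\int_0^1(1-w^\eta)^2(1-w)^{p-1}dw .
\end{equation}
Expanding the square gives $\mathcal E(p)=1/p-2\mathrm B(\eta+1,p)+\mathrm B(2\eta+1,p)$ for $p>0$, and for $p>-2$ by analytic continuation. This is the constant for which Ref.~\cite{BSS} gives bounds. As a check, $\nu=\eta=1$ and $1<\gamma<2$ yield the known stationary MSD $2t^{3-\gamma}/[(2-\gamma)(3-\gamma)]$ \cite{ZDK}.

\subsection{Profiles with a cusp}

Consider $g(v)=1-(1-v^\eta)^\theta$ with $0<\theta<1/2$. It starts as $\theta v^\eta$, so the same moments exist as for the power law. In $\Omega_2(h)$, values of $v$ away from one contribute $O(h^2)$. Near $v=1$ the substitution $v=1-hw$ gives
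\begin{equation}
\zeta=1+2\theta,\qquad\omega=\gamma\eta^{2\theta}\int_0^\infty\big[w^\theta-(w-1)_+^\theta\big]^2dw .
\end{equation}
Take $\nu=\eta=3/2$ and $\gamma<1$. All moments are finite, and the ordinary walk has Richardson scaling $m\propto t^{3q/2}$ for every $q$. For $a\gg t$, however, Eq.~(\ref{unsat}) gives
\begin{equation}
M_2(a,t)\sim\kappa\,\omega\,\mathrm B(\gamma,3-\gamma-2\theta)\;a^{2-2\theta}\,t^{1+2\theta}.
\end{equation}
The exponent of $t$ takes every value between the linear law of the wait-first walk \cite{AM} and the ballistic law of Ref.~\cite{BSS}. All these walks are continuous and monotone within each stretch, and they share the same changepoints.

\section{Conclusions}\label{concl}

We determined all positive absolute moments of the generalized L\'evy walk, for any bounded profile and in any dimension, with a relative error that vanishes uniformly in the aging time. The profile plays two separate roles. Its behavior at the start of a stretch decides which moments exist. Its modulus of continuity decides how they age. For power laws this modulus is linear whatever the value of $\eta$. That explains the insensitivity found in Ref.~\cite{BSS}, extends it to all moments, and shows where it ends.

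In sector S and for $q\neq2$, our prefactors are averages over the limit variable $\mathbf Y$, for which we give no closed form. We have not addressed the pointwise tails of the propagator or the fluctuations of single-trajectory time averages.

\appendix

\section{Estimates for the first changepoint}\label{appA}

Conditioning on the last changepoint in $(a,a+t]$ gives
\begin{equation}
p(a,t)=\int_0^tk(a+t-u)\Psi(u)\,du .
\end{equation}
By monotonicity, $k(a+t)\mu(t)\le p\le\min[1,k(a)\mu(t)]$. Treating $a\le t$ and $a\ge t$ separately, we find $p\asymp k(a+t)\mu(t)$. Moreover, uniformly in $a$ and in $x\in[\delta,1]$,
\begin{equation}\label{pasym}
p(a,xt)\sim\begin{cases}\mu(t)/\mu(a+t),&\gamma\ge1,\\[2pt]
\displaystyle\kappa\int_0^x(z+x-u)^{\gamma-1}u^{-\gamma}du,&\gamma<1.\end{cases}
\end{equation}
For $\gamma\ge1$ this follows from the two bounds, because $k\mu\to1$ and $\mu$ varies slowly. For $\gamma<1$ we insert the asymptotic forms of $k$ and $\Psi$ into the integral. The two end intervals of relative length $\epsilon$ carry a fraction $O(\epsilon^\gamma+\epsilon^{1-\gamma})$ of it, uniformly in $z$. For $z>0$ the $x$-derivative of the limit is the usual forward waiting time density $\kappa(z/x)^\gamma/(z+x)$ \cite{Feller}. Integration by parts then gives Eq.~(\ref{H}).

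We also need that, uniformly in $a$,
\begin{equation}\label{rarefirst}
\Pr(\tau>L_*,\ t_1\le t)=o\big(p(a,t)\big).
\end{equation}
Put $\varepsilon=\av{\min(\tau,t);\tau>L_*}$, the average being taken with the density $\psi$. It is $o(1)$ for $\gamma>1$, $O(\ln\ln t)$ for $\gamma=1$, and $t\Psi(L_*)$ for $\gamma<1$. In all cases $\varepsilon=o(\mu(t))$. It therefore suffices to bound the probability by $Ck(a+t)\varepsilon$. The event in question is $\max(y,L_*)<\tau\le y+t$.

First let $a\ge\max(t,L_*/2)$. The range $y\le a/2$ contributes at most $k(a/2)\varepsilon$. The range $y>a/2$ contributes at most $U(a)\,t\,\psi(a/2)\le Ck(a)ta^{-\gamma}$. This is also $O(k(a)\varepsilon)$, since $\varepsilon\ge t\Psi(\max(t,L_*))\ge t\Psi(2a)$.

For smaller $a$ and $\gamma<1$ the event is empty, because $y+t<L_*$. For smaller $a$ and $\gamma\ge1$ we have $a<t$. At given $\tau$, the admissible starting times form an interval of length at most $l=\min(\tau,t)$, and $l\ge L_*$. Its $K$-measure is at most $U(l)\le Ck(L_*)l$. The probability is thus at most $Ck(L_*)\varepsilon$, and $k(L_*)\asymp k(a+t)$. This proves Eq.~(\ref{rarefirst}).

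\section{Estimate for the function $\Omega_q$}\label{appB}

Let $w(s)=\Omega_q(e^s-1)$. The integral defining it may be extended to $0<v<\infty$, since the integrand vanishes for $v\ge1$. We write
\[
g(e^sv)-g(v)=\big[g(e^{s+s'}v)-g(v)\big]-\big[g(e^{s'}e^sv)-g(e^sv)\big]
\]
and rescale $v$ in the last bracket. This gives $w(s)\le C[w(s+s')+e^{s\beta}w(s')]$. Averaging over $s'\in[s,2s]$, we get for bounded $s$
\[
w(s)\le\frac Cs\int_s^{3s}w(s')\,ds' .
\]
Now put $s=\ln(1+t/y)$ and $s'=\ln(1+t/y')$, with $y\ge\delta t$. Then $s\asymp t/y$. The range $s'\in[s,3s]$ corresponds to a subinterval of $c_\delta y\le y'\le y$, on which $|ds'|\le C_\delta\,s\,dy'/y$. Equation~(\ref{phi}) turns the last inequality into Eq.~(\ref{nopeak}).

\end{document}
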